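\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the Gao--Huo--Ma theorem\\ on cycles of consecutive lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao, Huo and Ma proved that, for $k\ge 6$, every graph of chromatic number $k+1$ has cycles of $k$ consecutive lengths unless one of its blocks is $K_{k+1}$. We give a short, self-contained proof that works for all $k\ge4$. It uses only greedy colouring, blocks and Menger's theorem.
\end{abstract}

\section{Introduction}

We prove the following theorem. For $k\ge6$ it is the main theorem of Gao, Huo and Ma \cite[Theorem~1.2]{GHM}.

\begin{theorem}\label{main}
Let $k\ge4$. If $G$ has chromatic number $k+1$, then $G$ contains cycles of $k$ consecutive lengths, or some block of $G$ is $K_{k+1}$.
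\end{theorem}

\paragraph{Previous work.}
Gy\'arf\'as \cite{Gy} proved that chromatic number $k+1$ forces $\lfloor k/2\rfloor$ distinct odd cycle lengths. Gao, Huo, Liu and Ma \cite{GHLM} proved that it forces $k-1$ consecutive cycle lengths, as conjectured by Sudakov and Verstra\"ete \cite{SV}. Theorem~\ref{main} extends both results.

The proof in \cite{GHM} has two halves. For graphs with a triangle, it is a structural analysis built on two results of \cite{GHLM}. One of these is the central theorem of that paper, on ``admissible'' paths in graphs of given minimum degree, whose proof is a long case analysis. For triangle-free graphs, it uses breadth-first search, a lemma on chorded cycles \cite{BS,V}, a new variant of that lemma, and a sharp circumference bound proved by a further case analysis.

Later, Lin, Wang and Zhou \cite{LWZ} (for $k\ge6$) and Li and Zhan \cite{LZ} (for $k=4,5$) found $k$ consecutive cycle lengths in every $3$-connected non-bipartite graph with minimum degree at least $k$ and at least $k+2$ vertices. These papers continue the minimum-degree approach, and \cite{LZ} takes the triangle case from \cite{GHM}. I know of no earlier proof of the theorem that avoids this machinery.

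\paragraph{What is new.}
The contribution is the proof, which uses none of the results above. Its induction carries a precolouring instead of a minimum-degree condition. Identifying vertices can lower degrees, which causes much of the case analysis in the earlier proofs, but identifying vertices of the same colour costs nothing. This leads to Lemma~\ref{key}, which trades one colour for one path length. Three short applications of that lemma reduce Theorem~\ref{main} to graphs of girth at least five, and Lemma~\ref{girth} handles those. The cases $k=4,5$ need no extra work. The argument does not reprove the minimum-degree theorems of \cite{GHLM,GHM,LWZ,LZ}.

Some ideas are borrowed. Induction on rooted graphs by contracting neighbours of a root follows \cite{Fan,LM,GHLM}. That a large greedy colour forces a long path is classical. Lemma~\ref{girth} is a rooted form of the breadth-first search argument in \cite{KSV,GHM}.

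\section{Rooted graphs}\label{setup}

Graphs are finite and simple, and $[k]=\{1,\dots,k\}$. For a vertex set $D$, let $N(D)$ be the set of vertices outside $D$ with a neighbour in $D$. An assignment of colours to some vertices outside $D$ \emph{extends to $D$} if $D$ can be coloured so that no edge with an end in $D$ is monochromatic. Colours come from $[k]$ unless we say otherwise.

A \emph{rooted graph} is a triple $(H,x,y)$, where $x,y$ are distinct vertices of $H$ and $H+xy$ is $2$-connected. Let $\lambda(H,x,y)$ be the largest $r$ such that $H$ has $x$--$y$ paths of lengths
\[
\ell,\ \ell+1,\ \dots,\ \ell+r-1\qquad\text{for some }\ell\ge2 .
\]
Since $H-x$ is connected and $x$ has a neighbour other than $y$, we have $\lambda(H,x,y)\ge1$.

\paragraph{Making a rooted graph.}
Let $G$ be $2$-connected, let $G[D]$ be connected, and partition $N(D)$ into non-empty sets $X$ and $Y$. Define $G(D;X,Y)$ by adding two roots to $G[D]$: a vertex $x$ adjacent to the vertices with a neighbour in $X$, and a vertex $y$ adjacent to those with a neighbour in $Y$. This is a rooted graph, because $G[D]$ is connected and, for each $v\in D$, every component of $G[D]-v$ has a neighbour in $N(D)$. Each of its $x$--$y$ paths gives an $X$--$Y$ path of the same length in $G$, with all inner vertices in $D$.

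\paragraph{Taking a rooted graph apart.}
Both lemmas use the following notation for a rooted graph $(H,x,y)$. Put $S=N(x)\setminus\{y\}$. Order the vertices of the connected graph $H-x$ so that $y$ is first and every other vertex has an earlier neighbour. Every vertex then has a \emph{descending path} to $y$, in which each step goes to an earlier vertex.

A \emph{piece} is the vertex set $D$ of a component of $H-(S\cup\{x,y\})$. Given a piece $D$, let $z$ be the earliest vertex of $D\cup N(D)$. Each vertex of $D$ has an earlier neighbour, so $z\in N(D)$. Put $J=N(D)\setminus\{z\}$, and let $Q$ be a descending path from $z$ to $y$, which is trivial if $z=y$. Then
\begin{itemize}
\item $Q$ meets $D\cup N(D)$ only in $z$;
\item $J\subseteq S$, and every vertex of $J$ is later than $z$;
\item $J\neq\emptyset$, since otherwise $z$ separates $D$ from $x$ in $H+xy$.
\end{itemize}

\section{Two colouring lemmas}

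\begin{lemma}\label{key}
Let $(H,x,y)$ be a rooted graph, let $\lambda=\lambda(H,x,y)$, and let $k\ge\lambda+2$.
\begin{enumerate}
\item[(a)] $H[S]$ has a proper colouring from $[\lambda]$ which, together with any colour from $[k]$ on $y$, extends to every piece.
\item[(b)] Every assignment of colours from $[k]$ to $x$ and $y$ extends to $V(H)\setminus\{x,y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) implies (b): rename the colours so that those of $x$ and $y$ lie outside $[\lambda]$. We prove (a) by induction on $|V(H)|$, for all $k$ at once.

Colour $S$ greedily from the latest vertex to the earliest, giving each vertex the least positive integer not used on its later neighbours in $S$. A vertex $v$ of colour $j$ then starts a path in $S$ of successively later vertices, coloured $j,j-1,\dots,1$. All of them are adjacent to $x$. Hence:
\begin{quote}
$(*)$\quad If $v\in S$ has colour $j$, there are $x$--$v$ paths of lengths $1,\dots,j$ whose inner vertices lie in $S$ and are later than $v$.
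\end{quote}
Appending a descending path from $v$ to $y$ shows that $j\le\lambda$. So $S$ is coloured from $[\lambda]$.

Give $y$ any colour. Let $D$ be a piece, with $z,J,Q$ as above. We colour the connected graph $H[D\cup\{z\}]$ one block at a time, moving away from $z$ in its block tree. When we reach a block $B$, exactly one of its vertices, $b$, is coloured, and all coloured neighbours of $B-b$ lie in $J\cup\{b\}$. We must extend the colouring to $B-b$.

\medskip\noindent
\emph{Case 1: $B-b$ has no neighbour in $J$.}
It suffices to show that $B$ is $k$-colourable, since we can then permute colours to agree at $b$. This is clear if $B$ is an edge, so let $B$ be $2$-connected. By Menger's theorem in $H+xy$, there are two disjoint paths from $\{x,y\}$ to $B$, meeting $B$ only in their last vertices $x'$ and $y'$. Being disjoint, they do not use the edge $xy$. Thus $\lambda(B,x',y')\le\lambda$. Give $x'$ and $y'$ different colours and apply (b) to the smaller rooted graph $(B,x',y')$.

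\medskip\noindent
\emph{Case 2: $B-b$ has a neighbour in $J$.}
Let $j$ be the largest colour of such a neighbour. Form $B'$ from $B$ by adding a vertex $x'$ adjacent to those vertices of $B-b$ that have a neighbour of colour $j$ in $J$. Since $B$ is an edge or is $2$-connected, $(B',x',b)$ is a rooted graph. It is smaller than $H$, as $B$ avoids $J\cup\{x\}$. Put $\lambda'=\lambda(B',x',b)$.

Let $R$ be a path that goes from $b$ to $z$ through the blocks already coloured, and then follows $Q$ to $y$. Take any $x'$--$b$ path in $B'$, and replace $x'$ by a suitable vertex $v\in J$ of colour $j$. Prepend any of the $j$ paths in $(*)$, and append $R$. The result is an $x$--$y$ path, because the paths in $(*)$ use only $x$ and vertices of $S$ later than $z$, and $B\cup R$ contains no such vertex. Therefore
\[
\lambda'+j-1\le\lambda .
\]
So the palette $\{j,\dots,k\}$ has at least $\lambda'+2$ colours. Apply (b) to $(B',x',b)$ with this palette, giving $x'$ colour $j$, and giving $b$ its own colour if that is in the palette and colour $j$ otherwise. The resulting colouring of $B-b$ has no conflict with $b$ or with the vertices of colour $j$ in $J$. All other neighbours of $B-b$ in $J$ have colours below $j$, which we did not use.
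\end{proof}

\begin{lemma}\label{girth}
Let $k\ge4$ and $p=\lfloor k/2\rfloor$. Let $(H,x,y)$ be a rooted graph such that $\lambda(H,x,y)<k$ and $H-x$ has no cycle of length $3$ or $4$. For every $p$-element set $A\subseteq[k]$ and every $\beta\in[k]$, there is a proper $k$-colouring of $H-x$ in which $y$ has colour $\beta$ and no vertex of $S$ has a colour in $A$.
\end{lemma}

\begin{proof}
We use induction on $|V(H)|$. Let $W=S$ if $k$ is odd, and $W=S\cup\{y\}$ if $k$ is even.

Suppose $H[W]$ is not $p$-colourable. Then it has a subgraph of minimum degree at least $p$. An end of a longest path in that subgraph has at least $p$ neighbours on the path, pairwise at distance at least $3$ along it. So $H[W]$ has a cycle $C$ of length at least $3p-1\ge2p+1$. For either parity of $k$, the cycle has at least $k$ vertices other than $y$. Go from $y$ to $C$ by a shortest path in $H-x$, and continue around $C$ through all its vertices. The last $k$ vertices of this path lie in $S$. Stopping at each of them in turn and stepping to $x$ gives $\lambda(H,x,y)\ge k$, a contradiction.

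So $H[W]$ is $p$-colourable. We can therefore properly colour $H[S\cup\{y\}]$ so that $y$ has colour $\beta$ and $S$ is coloured from a $p$-element set $A'$ disjoint from $A$. Indeed, for odd $k$, choose $A'$ disjoint from $A\cup\{\beta\}$. For even $k$, colour $W$ from $A'=[k]\setminus A$. Then give $y$ colour $\beta$, by permuting $A'$ if $\beta\in A'$ and by recolouring $y$ otherwise.

Let $D$ be a piece, with $z,J,Q$ as above, and let $(H',x',z)$ be the rooted graph $(H+xy)(D;J,\{z\})$. It is smaller than $H$, and $H'-x'$ is a subgraph of $H-x$. An $x'$--$z$ path of length $\ell$ in $H'$ gives an $x$--$y$ path of length $1+\ell+|E(Q)|$ in $H$, so $\lambda(H',x',z)<k$. The induction hypothesis, applied with the set $A'$ and the colour of $z$, extends our colouring to $D$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Take a minimal subgraph $F$ of $G$ that is not $k$-colourable. Suppose first that $F$ is complete, so that $F=K_{k+1}$. If $F$ is not a block of $G$, then the block containing $F$ has a path of length at least $2$ that joins two vertices of $F$ and is otherwise disjoint from $F$. Closing it inside $F$ by paths of lengths $1,\dots,k$ gives the required cycles.

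We may therefore assume that $G=F$ and that $G$ is not complete. By minimality, $G$ is connected and has minimum degree at least $k$. Also, no clique separates $G$, since $k$-colourings of the two sides could be permuted to agree on the clique. In particular, $G$ is $2$-connected. Suppose, for a contradiction, that $G$ does not have cycles of $k$ consecutive lengths.

\medskip\noindent
\textbf{Step 1: $G$ is $3$-connected.}
Suppose $G-\{x,y\}$ has distinct components $D_1$ and $D_2$. For $i=1,2$, the graph $G-D_i$ has a proper $k$-colouring, and it does not extend to $D_i$. By Lemma~\ref{key}(b), applied to $G(D_i;\{x\},\{y\})$, there are $x$--$y$ paths through $D_i$ of $k-1$ consecutive lengths. The two families together give cycles of $2k-3\ge k$ consecutive lengths, a contradiction.

\medskip\noindent
\textbf{Step 2: the vertices of every $4$-cycle form a clique.}
Suppose $acbda$ is a $4$-cycle with $c$ and $d$ non-adjacent. Give $a$ colour $k$, give $b$ colour $k-1$, and give both $c$ and $d$ colour $k-2$. Let $D$ be any component of $G-\{a,b,c,d\}$. By Step~1, $|N(D)|\ge3$, so the sets $X=N(D)\cap\{a,b\}$ and $Y=N(D)\cap\{c,d\}$ are non-empty. Put $\lambda=\lambda(G(D;X,Y))$.

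Every $X$--$Y$ path through $D$ can be closed along the $4$-cycle with one edge or with three. If $\lambda\ge k-2$, then $\lambda\ge2$ and we get cycles of $\lambda+2\ge k$ consecutive lengths. So $\lambda\le k-3$. Apply Lemma~\ref{key}(a) with colour $k-2$ on the root $y$. The neighbours of $X$ in $D$ receive colours in $[k-3]$, so this extends our colouring to $D$. Doing so for every $D$ gives a proper $k$-colouring of $G$, a contradiction.

\medskip\noindent
\textbf{Step 3: $G$ has no triangle.}
Suppose $K$ is a maximal clique with $t\ge3$ vertices. As $G$ is not complete, minimality gives $t\le k$. The set $D=V(G)\setminus K$ induces a connected graph, and $N(D)=K$ because all degrees are at least $k$. No vertex $w\in D$ has two neighbours in $K$: together with $w$ and a non-neighbour of $w$ in $K$, they would form a $4$-cycle contradicting Step~2.

Fix $y\in K$, and put $X=K\setminus\{y\}$ and $\lambda=\lambda(G(D;X,\{y\}))$. Every $X$--$y$ path through $D$ can be closed inside $K$ by paths of lengths $1,\dots,t-1$. This gives cycles of $\lambda+t-2$ consecutive lengths. Hence
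\[
\lambda+t-1\le k,
\]
and in particular $k\ge\lambda+2$. Apply Lemma~\ref{key}(a) with colour $1$ on $y$. The set $S$ of neighbours of $X$ in $D$ receives colours in $[\lambda]$. Since $y$ has no neighbour in $S$, we obtain a proper colouring of $G-X$. Giving the vertices of $X$ the colours $\lambda+1,\dots,\lambda+t-1$ completes a proper $k$-colouring of $G$, a contradiction.

\medskip\noindent
\textbf{Step 4.}
By Steps 2 and 3, $G$ has no cycle of length $3$ or $4$. Take any edge $xy$. It closes every $x$--$y$ path of length at least $2$ into a cycle, so $\lambda(G,x,y)<k$. Apply Lemma~\ref{girth} with $A=\{1,\dots,\lfloor k/2\rfloor\}$ and $\beta=k$, and give $x$ colour $1$. This is a proper $k$-colouring of $G$, the final contradiction. \qed

\section{Consequences}

The strengthening of Gy\'arf\'as's theorem in the title of \cite{GHM} follows for every $k$.

\begin{corollary}
Let $k\ge2$. Every graph of chromatic number $k+1$ has cycles of $\lfloor k/2\rfloor$ consecutive odd lengths. If $k\ge4$, it has cycles of $k-1$ consecutive lengths, the smallest of which is odd.
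\end{corollary}

\begin{proof}
For $k\le3$ we need only one odd cycle. For $k\ge4$, apply Theorem~\ref{main}. Any $k$ consecutive integers include $k-1$ consecutive integers starting with an odd one, and $K_{k+1}$ has cycles of lengths $3,\dots,k+1$.
\end{proof}

The second assertion also holds for $k=3$, by a separate argument in an ancillary file to \cite{GHM}, which we do not replace. Theorem~\ref{main} also shows that, for $k\ge4$, every non-complete $(k+1)$-critical graph has cycles of all lengths modulo $k$. This was proved in \cite{GHM} for $k\ge6$ and in \cite{Huo} for $k=4,5$.

Finally, Lemma~\ref{key} alone proves the Sudakov--Verstra\"ete conjecture, in a rooted form.

\begin{corollary}
Let $k\ge2$. In a $2$-connected graph of chromatic number $k+1$, any two vertices are joined by paths of $k-1$ consecutive lengths, all at least $2$. In particular, every edge lies on cycles of $k-1$ consecutive lengths.
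\end{corollary}

\begin{proof}
Give the two vertices different colours from $[k]$. This assignment does not extend to the rest of the graph, so $\lambda\ge k-1$ by Lemma~\ref{key}(b).
\end{proof}

\end{document}
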